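# Comparison for semilinear path-dependent PDEs without optimal stopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the comparison and uniqueness theorem of Ekren, Keller, Touzi and Zhang for viscosity solutions of semilinear path-dependent PDEs. Earlier proofs use optimal stopping under a nonlinear expectation to make up for the lack of local compactness of path space. We instead subtract a Wiener martingale with compact sublevel sets and take an ordinary maximum. This gives an $L^2$ maximum principle, from which comparison follows by the density of step processes. The proof uses only affine test functions and applies directly to semicontinuous solutions.

## 1. Introduction

Consider the path-dependent equation

$$
-\partial_tu-\tfrac12\operatorname{tr}\partial^2_{\omega\omega}u-f(t,\omega,u,\partial_\omega u)=0,\qquad t<T. \tag{1}
$$

The main theorem of Ekren, Keller, Touzi and Zhang [5, Theorem 4.6] is the comparison principle for bounded continuous viscosity solutions of (1). It identifies the solution of the associated backward SDE (BSDE) as the unique viscosity solution.

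### Previous proofs

The proof in [5] has two parts. The first compares a viscosity subsolution with a piecewise smooth supersolution, using optimal stopping under a nonlinear expectation. The second constructs piecewise smooth solutions that approximate the BSDE uniformly, almost surely. It follows Bank and Baum [1] and uses an infinite sequence of stopping times.

The simplest proof known to me is that of Ren, Touzi and Zhang [11]; see also their survey [10]. They use nonlinear optimal stopping to show that subsolutions are semimartingales. They then prove that semimartingales are almost everywhere *punctually differentiable*, an analogue of Aleksandrov's theorem. Ren [9] extended comparison to semicontinuous solutions by adding a regularization and an optimal stopping theorem for semicontinuous obstacles.

Two other approaches do not cover the full theorem. When $f$ does not depend on $\partial_\omega u$, a submartingale characterization suffices [3, 10]. The comparison theorem of Tang and Zhou [12] for Crandall–Lions solutions assumes that the solutions are locally Lipschitz in the path.

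### What is new

We prove comparison in three steps.

1. An upper semicontinuous functional whose initial value exceeds its terminal mean is touched from above, *pointwise* and before time $T$, by a martingale (Lemma 2).
2. At the touching point, Cauchy–Schwarz provides an affine test function. This gives a maximum principle with the terminal error measured in $L^2$ (Proposition 3).
3. Since an $L^2$ error is allowed, it suffices to approximate the integrand $Z$ of the BSDE by step processes.

The proof needs no optimal stopping, reflected BSDE, dynamic programming for nonlinear expectations or Doob–Meyer decomposition. It also needs no punctual differentiation, Bank–Baum approximation or regularization of the solutions.

Besides textbook measure theory and Itô calculus, comparison uses only the Pardoux–Peng theorem, which is needed to state the result. No lemma of [5] is used. Section 5 proves existence by the standard argument, so that the whole of [5, Theorem 4.6] is established here. Our hypotheses are weaker than those of [5]. We do not treat the degenerate diffusions and measurable generators allowed in [11].

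Several ingredients are borrowed. Running the BSDE forward with a more regular $Z$ comes from [5, Section 6]. Affine test functions, and the domination of the nonlinear expectation by an $L^p$ norm, appear in [11]. The majorant in Lemma 2 is the Vitali–Carathéodory construction, carried out with compact sets. Coercive penalization is classical in viscosity theory, and Lukoyanov [7] used compact sets of paths for first-order equations. To my knowledge, replacing optimal stopping by a coercive martingale is new.

## 2. Setting and statement

### Paths

Let $\Omega^t=\{\omega\in C([t,T];\mathbb R^d):\omega_t=0\}$, with the supremum norm $\|\cdot\|$. It carries the canonical process $B^t$, its natural filtration $\mathbb F^t$, and Wiener measure $P^t$ with expectation $E^t$. Equip $\Lambda^t=[t,T]\times\Omega^t$ with the pseudometric

$$
d_\infty\big((s,\omega),(s',\omega')\big)=|s-s'|+\|\omega_{\cdot\wedge s}-\omega'_{\cdot\wedge s'}\|.
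$$

We omit the superscript when $t=0$. Continuity and semicontinuity on $\Lambda^t$ refer to $d_\infty$. A semicontinuous functional $u$ is nonanticipative, that is, $u(s,\omega)=u(s,\omega_{\cdot\wedge s})$. It is also semicontinuous for the product topology, which is finer. We write $u_s=u(s,\cdot)$.

For $(t,\omega)\in\Lambda$ and $\omega'$ in $\Omega^t$ or in $\Omega$, set

$$
(\omega\otimes_t\omega')_s=\omega_{s\wedge t}+\omega'_{s\vee t}-\omega'_t .
$$

For fixed $\omega'\in\Omega$, the map $(t,\omega)\mapsto\omega\otimes_t\omega'$ is continuous from $\Lambda$ to $\Omega$. The shift of $u$ to $\Lambda^t$ is $u^{t,\omega}(s,\omega')=u(s,\omega\otimes_t\omega')$. Other functions of the path are shifted in the same way.

Throughout we assume:

**(H)** The function $f:\Lambda\times\mathbb R\times\mathbb R^d\to\mathbb R$ is bounded, is continuous on $\Lambda$ for each $(y,z)$, and satisfies
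$$|f(t,\omega,y,z)-f(t,\omega,y',z')|\le L_0(|y-y'|+|z-z'|).$$

### Viscosity solutions

We use [5, Definition 3.3]. Let $\mathcal T^t$ be the set of $\mathbb F^t$-stopping times $\tau$ with values in $[t,T]$ such that $\{\tau>s\}$ is open for every $s$. Let $\mathcal T^t_+=\{\tau\in\mathcal T^t:\tau>t\}$. For $0<\delta<T-t$, put

$$
\sigma_\delta=\inf\{s\ge t:\ s-t+|B^t_s|\ge\delta\}.
$$

Then $\sigma_\delta\in\mathcal T^t_+$, because $\{\sigma_\delta>s\}=\{\max_{t\le r\le s}(r-t+|B^t_r|)<\delta\}$ is open. Moreover,

$$
d_\infty\big((s,\omega\otimes_t\omega'),(t,\omega)\big)\le2\delta\qquad\text{for }t\le s\le\sigma_\delta(\omega'). \tag{2}
$$

Let $\mathcal U^L_t$ be the set of $\mathbb F^t$-progressive $\mathbb R^d$-valued processes whose components are bounded by $L$. For $\beta\in\mathcal U^L_t$, put

$$
M^\beta_s=\exp\Big(\int_t^s\beta_r\cdot dB^t_r-\frac12\int_t^s|\beta_r|^2dr\Big),\qquad dP^{t,\beta}=M^\beta_T\,dP^t,
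$$

and write $E^{t,\beta}$ for the corresponding expectation.

The class $C^{1,2}_b(\Lambda^t)$ consists of the restrictions to $\Lambda^t$ of continuous functionals on càdlàg paths whose Dupire derivatives $\partial_t,\partial_\omega,\partial^2_{\omega\omega}$ are bounded and continuous. For comparison we need only that it contains the affine functionals $c+a(s-t)+z\cdot B^t_s$, whose derivatives are $a$, $z$ and $0$.

Let $u$ be bounded and upper semicontinuous, and let $t<T$. A functional $\varphi\in C_b^{1,2}(\Lambda^t)$ belongs to $\underline{\mathcal A}^Lu(t,\omega)$ if $\varphi(t,0)=u(t,\omega)$ and, for some $\sigma\in\mathcal T^t_+$,

$$
E^{t,\beta}\big[(\varphi-u^{t,\omega})_{\tau\wedge\sigma}\big]\ge0\qquad\text{for all }\tau\in\mathcal T^t,\ \beta\in\mathcal U^L_t. \tag{3}
$$

This is the minimum condition of [5], since $\tau\equiv t$ gives the value $0$. We call $u$ an *$L$-subsolution* if, for all $(t,\omega)$ with $t<T$ and all $\varphi\in\underline{\mathcal A}^Lu(t,\omega)$,

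$$
-\partial_t\varphi(t,0)-\tfrac12\operatorname{tr}\partial^2_{\omega\omega}\varphi(t,0)-f\big(t,\omega,u(t,\omega),\partial_\omega\varphi(t,0)\big)\le0. \tag{4}
$$

A *viscosity subsolution* is an $L$-subsolution for some $L\ge0$. Supersolutions are bounded and lower semicontinuous, and are defined by reversing (3) and (4). Equivalently, $u$ is a supersolution when $-u$ is a subsolution for the generator

$$
\tilde f(t,\omega,y,z)=-f(t,\omega,-y,-z),
$$

which also satisfies (H). A *viscosity solution* is both a subsolution and a supersolution.

### The theorem

The Pardoux–Peng theorem [8] states that, in an augmented Brownian filtration, a BSDE has a unique square-integrable adapted solution if its terminal value is square-integrable and its generator is bounded, progressive and uniformly Lipschitz in $(y,z)$.

For a bounded Borel function $g$ on $\Omega$, let $(Y^{t,\omega},Z^{t,\omega})$ be the solution under $P^t$ of

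$$
Y_s=g^{t,\omega}(B^t)+\int_s^Tf^{t,\omega}(r,B^t,Y_r,Z_r)\,dr-\int_s^TZ_r\cdot dB^t_r,\qquad t\le s\le T. \tag{5}
$$

We take an $\mathbb F^t$-progressive version of $Z^{t,\omega}$. The initial value is deterministic, and we set $u^0(t,\omega)=Y^{t,\omega}_t$.

**Theorem 1.** *Assume* (H), *and let $g$ be bounded and Borel.*

*(a) If $u^1$ is a viscosity subsolution, $u^2$ is a viscosity supersolution, and $u^1_T\le g\le u^2_T$, then $u^1\le u^0\le u^2$ on $\Lambda$.*

*(b) If $g$ is continuous, then $u^0$ is bounded and continuous, and it is the unique viscosity solution of* (1) *with terminal value $g$.*

Assumptions 4.2 and 4.4 of [5] imply (H), so Theorem 1 contains Theorems 4.3 and 4.6 of [5]. It needs neither uniform continuity of the data nor an extension of $f$ to càdlàg paths. Taking $g=u^1_T$ in (a) shows that $u^1_T\le u^2_T$ alone implies $u^1\le u^2$.

## 3. Touching by a martingale

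**Lemma 2.** *Let $v:\Lambda\to[0,\infty)$ be upper semicontinuous. Suppose that $v(t,\omega)\le S(\omega)$ on $\Lambda$ for a Borel function $S$ with $E[S^2]<\infty$, and that*
$$v(0,0)>E[v_T].$$
*Then there are a lower semicontinuous $m:\Lambda\to(0,\infty]$ and a point $(t,\omega)$ with $t<T$ such that $v\le m$ on $\Lambda$ and*

$$
v(t,\omega)=m(t,\omega)=E^t[m^{t,\omega}_\tau]
$$

*for every $\mathbb F^t$-stopping time $\tau$ with values in $[t,T]$.*

**Proof.** Put $\eta=v_T+\varepsilon S^2$, with $\varepsilon>0$ so small that $E[\eta]+2\varepsilon<v(0,0)$.

*A majorant with compact sublevel sets.* A Borel probability measure on a Polish space is inner regular with respect to compact sets. Hence there are compact sets $K_n\subset\{\eta\le n\varepsilon\}$, $n\ge1$, with
$$P(K_n^c)\le P(\eta>n\varepsilon)+2^{-n}.$$
By taking finite unions we may assume that they increase. Define

$$
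\xi(\omega)=\varepsilon\inf\{n\ge1:\omega\in K_n\},\qquad\inf\emptyset=\infty.
$$

Then $\xi\ge\eta$. The sublevel sets of $\xi$ are compact, so $\xi$ is lower semicontinuous. Also

$$
E[\xi]=\varepsilon+\varepsilon\sum_{n\ge1}P(K_n^c)\le E[\eta]+2\varepsilon<v(0,0).
$$

*Its martingale.* Set $h(t,\omega)=E[\xi(\omega\otimes_tB)]$. By Fatou's lemma, $h$ is lower semicontinuous on $\Lambda$. Thus $v-h$ is upper semicontinuous. It is positive at $(0,0)$, and it is nonpositive at time $T$ because $h_T=\xi\ge v_T$. Since $S(\omega\otimes_t\omega')\ge v(t,\omega)$ for every $\omega'$, we also have $h\ge\varepsilon v^2$.

*The maximum.* Suppose that $v\ge h$ at some point $(t,\omega)$. Then $\varepsilon v^2\le h\le v$ there, so $h(t,\omega)\le1/\varepsilon$. Hence at least one continuation $\omega\otimes_t\omega'$ lies in the compact set $K=\{\xi\le1/\varepsilon\}$. Replacing $\omega$ by this continuation does not change $(v-h)(t,\omega)$. Therefore

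$$
c:=\sup_\Lambda(v-h)=\sup_{[0,T]\times K}(v-h)>0.
$$

By compactness, this supremum is attained at some $(t,\omega)$, and necessarily $t<T$.

Take $m=h+c$. Then $m>0$ and $v\le m$, with equality at $(t,\omega)$. The strong Markov property gives $E^t[h^{t,\omega}_\tau]=E^t[\xi^{t,\omega}]=h(t,\omega)$, which is the remaining identity. ∎

## 4. Comparison

Call a process $Z$ *simple* if

$$
Z_s=\sum_{i=0}^{k-1}\zeta_i\mathbf 1_{[t_i,t_{i+1})}(s),\qquad 0=t_0<\dots<t_k=T,
$$

where each $\zeta_i$ is a bounded continuous $\mathbb R^d$-valued function of $\omega_{\cdot\wedge t_i}$. Given such a $Z$ and $x\in\mathbb R$, define $X=X^{x,Z}$ on every path $\omega$ by

$$
X_s=x-\int_0^sf(r,\omega,X_r,Z_r)\,dr+\sum_i\zeta_i(\omega)\cdot(\omega_{s\wedge t_{i+1}}-\omega_{s\wedge t_i}). \tag{6}
$$

The sum is a version of $\int_0^sZ_r\cdot dB_r$. For each $\omega$, equation (6) is an ordinary integral equation with a Lipschitz coefficient. Its unique solution is nonanticipative, is continuous in $s$, and satisfies $|X_s(\omega)|\le C(1+\|\omega\|)$.

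If $\omega^n\to\omega$ in $\Omega$, the sum converges uniformly in $s$. Gronwall's lemma and dominated convergence then give $\sup_s|X_s(\omega^n)-X_s(\omega)|\to0$. Applying this to stopped paths shows that $X$ is continuous on $\Lambda$.

**Proposition 3 ($L^2$ maximum principle).** *Let $u$ be an $L$-subsolution. Put $\lambda=L_0+1$ and $\kappa=\lambda+dL^2/2$. For every $x\in\mathbb R$ and every simple $Z$,*

$$
u(0,0)\le x+e^{\kappa T}\big\|(u_T-X^{x,Z}_T)^+\big\|_{L^2(P)} .
$$

**Proof.** Suppose not. Then Lemma 2 applies to

$$
v_s=e^{2\kappa s}\big((u_s-X_s)^+\big)^2,
$$

with $S(\omega)=C'(1+\|\omega\|)^2$ for a suitable constant $C'$. Take $m$ and $(t,\omega)$ from the lemma, and set $H_s=e^{-\kappa s}\sqrt{m_s}$. The functional $H$ is positive and lower semicontinuous.

From now on we work on $\Lambda^t$. We drop the superscript $(t,\omega)$ from shifted functionals and write $f_s(y,z)=f^{t,\omega}(s,B^t,y,z)$. Values at time $t$ are constants, and

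$$
u\le X+H,\qquad u_t=X_t+H_t,\qquad 0<H_t<\infty. \tag{7}
$$

*Step 1: $H$ decreases in mean under every drift.* Let $\beta\in\mathcal U^L_t$, and let $\tau$ be a stopping time with values in $[t,T]$. Since $|\beta|^2\le dL^2$, we have $(M^\beta_\tau)^2e^{-dL^2(\tau-t)}\le M^{2\beta}_\tau$. Also $E^t[M_\tau^{2\beta}]=1$ and $E^t[m_\tau]=m_t$. By Cauchy–Schwarz,

$$
E^{t,\beta}\big[e^{\lambda(\tau-t)}H_\tau\big]
=e^{-\kappa t}E^t\big[M^\beta_\tau e^{-dL^2(\tau-t)/2}\sqrt{m_\tau}\big]
\le e^{-\kappa t}\sqrt{m_t}=H_t. \tag{8}
$$

*Step 2: an affine test function.* Let $i$ be such that $t\in[t_i,t_{i+1})$. On $[t,t_{i+1})$ the shifted process $Z$ equals the constant $z=\zeta_i(\omega)$. By (7),
$$f_t(u_t,z)-f_t(X_t,z)\le L_0H_t<\lambda H_t.$$
So we can choose $b\in\mathbb R$ with

$$
f_t(u_t,z)<b<f_t(X_t,z)+\lambda H_t. \tag{9}
$$

Define

$$
\varphi_s=u_t-b(s-t)+z\cdot B^t_s .
$$

The functional $f_\cdot(X_\cdot,z)$ is continuous and $H$ is lower semicontinuous. By (2) and (9), there is $\delta\in(0,t_{i+1}-t)$ such that, on every path,

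$$
f_r(X_r,z)+\lambda H_s\ge b\qquad\text{for }t\le r\le s\le\sigma_\delta.
$$

For $s\le\sigma_\delta$, relations (6) and (7) now give

$$
\begin{aligned}
\varphi_s-u_s&\ge\varphi_s-X_s-H_s\\
&=H_t+\int_t^s\big(f_r(X_r,z)-b\big)\,dr-H_s\\
&\ge H_t-\big(1+\lambda(s-t)\big)H_s\\
&\ge H_t-e^{\lambda(s-t)}H_s .
\end{aligned}
$$

Where $H_s=\infty$, the resulting inequality is trivial. Evaluate it at $s=\tau\wedge\sigma_\delta$ and apply (8). This gives (3), so $\varphi$ is an admissible test function at $(t,\omega)$. The subsolution inequality (4) then reads $b\le f_t(u_t,z)$, which contradicts (9). ∎

**Proof of Theorem 1(a).** Let $(Y,Z)$ solve (5) with $(t,\omega)=(0,0)$. Then $Y_0=u^0(0,0)$, $Y_T=g$ almost surely, and

$$
Y_s=Y_0-\int_0^sf(r,B,Y_r,Z_r)\,dr+\int_0^sZ_r\cdot dB_r. \tag{10}
$$

Choose simple processes $Z^n$ with $E\int_0^T|Z^n_r-Z_r|^2dr\to0$. This is possible because adapted step processes are dense, as in the construction of the Itô integral, and bounded continuous functions of $\omega_{\cdot\wedge s}$ are dense in $L^2(\mathcal F_s)$.

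Let $X^n=X^{Y_0,Z^n}$ and subtract (10) from (6). The Itô isometry and Gronwall's lemma give

$$
E|X^n_T-g|^2\le C\,E\int_0^T|Z^n_r-Z_r|^2dr\longrightarrow0.
$$

Since $u^1_T\le g$, Proposition 3 yields

$$
u^1(0,0)\le Y_0+e^{\kappa T}\|g-X^n_T\|_{L^2(P)} .
$$

The constant $\kappa$ does not depend on $n$. Hence $u^1(0,0)\le u^0(0,0)$.

Now fix any $(t,\omega)$ with $t<T$. Concatenation is associative, so $(u^1)^{t,\omega}$ is a subsolution on $\Lambda^t$ for the generator $f^{t,\omega}$, which satisfies (H). The same argument on $[t,T]$ gives $u^1(t,\omega)\le u^0(t,\omega)$. For $t=T$ this inequality is the hypothesis.

Finally, replacing $(f,g)$ by $(\tilde f,-g)$ replaces $u^0$ by $-u^0$. Applying what we have proved to $-u^2$ gives $u^0\le u^2$. ∎

## 5. Existence

By part (a), it remains to show that $u^0$ is a viscosity solution when $g$ is continuous. The argument is standard; compare [5, Section 5.2]. It uses two published facts.

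**BSDE stability** [6, Proposition 2.1]. Let $(Y^j,Z^j)$, $j=1,2$, solve BSDEs on $[s,T]$ with bounded terminal values $g_j$ and bounded progressive generators $f_j$ that are $L_0$-Lipschitz in $(y,z)$. Then, with $C$ depending only on $L_0$ and $T$,

$$
E|Y^1_s-Y^2_s|^2\le C\,E\Big[|g_1-g_2|^2+\int_s^T|(f_1-f_2)(r,Y^2_r,Z^2_r)|^2dr\Big]. \tag{11}
$$

**The functional Itô formula** [2, 4]. For $\varphi\in C^{1,2}_b(\Lambda^t)$, under $P^t$,

$$
d\varphi_s=\big(\partial_t\varphi_s+\tfrac12\operatorname{tr}\partial^2_{\omega\omega}\varphi_s\big)\,ds+\partial_\omega\varphi_s\cdot dB^t_s .
$$

**Proof of Theorem 1(b).** Clearly $u^0_T=g$. Taking expectations in (5) gives $|u^0|\le\sup|g|+T\sup|f|$.

*Continuity.* Realize all the equations (5) on $(\Omega,P)$ by taking $B^t=B-B_t$. For $\theta=(t,\omega)$, put $W^\theta=\omega\otimes_tB$, and extend $(Y^\theta,Z^\theta)$ to $[0,t)$ by the constant $(u^0(\theta),0)$. The extended pair solves the BSDE on $[0,T]$ with terminal value $g(W^\theta)$ and generator $\mathbf 1_{\{r\ge t\}}f(r,W^\theta,y,z)$.

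If $\theta_n\to\theta$, then $W^{\theta_n}\to W^\theta$ in $\Omega$ on every sample path. Apply (11) at $s=0$, with $(Y^\theta,Z^\theta)$ as the second solution. Dominated convergence gives $u^0(\theta_n)\to u^0(\theta)$.

*The flow property.* We claim that, almost surely,

$$
Y^\theta_s=u^0(s,W^\theta)\qquad\text{for all }s\in[t,T]. \tag{12}
$$

Both sides are continuous in $s$, so it is enough to fix $s$. Put $\gamma=W^\theta_{\cdot\wedge s}$, so that $W^\theta=\gamma\otimes_sB$. Since $\Omega$ is separable, there are finitely valued $\mathcal F_s$-measurable random paths $\gamma_n$ converging pointwise to $\gamma$. The finite sum

$$
\sum_\alpha\mathbf 1_{\{\gamma_n=\alpha\}}(Y^{s,\alpha},Z^{s,\alpha})
$$

solves the BSDE on $[s,T]$ in which $W^\theta$ is replaced by $\gamma_n\otimes_sB$. Its first component at time $s$ is $u^0(s,\gamma_n)$. By (11) and dominated convergence, this tends to $Y^\theta_s$ in $L^2$. By continuity of $u^0$, it also tends pointwise to $u^0(s,W^\theta)$. This proves (12).

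*The viscosity property.* Let $t<T$, and let $\varphi\in\underline{\mathcal A}^{L_0}u^0(t,\omega)$, with $\sigma$ as in (3). Work on $\Omega^t$, and write $Z=Z^{t,\omega}$ and $f_s(y,z)=f^{t,\omega}(s,B^t,y,z)$. By (12), the process $Y=(u^0)^{t,\omega}$ is a version of $Y^{t,\omega}$. The functional

$$
R_s=-\partial_t\varphi_s-\tfrac12\operatorname{tr}\partial^2_{\omega\omega}\varphi_s-f_s(Y_s,\partial_\omega\varphi_s)
$$

is bounded and continuous, and (4) is the assertion $R_t\le0$.

Suppose that $R_t>0$. By (2), we can choose $\delta$ so that $R>0$ and $\varphi$ is uniformly bounded on $[t,\sigma_\delta]$. Put $\rho=\sigma_\delta\wedge\sigma>t$ and $\Delta=\partial_\omega\varphi-Z$, and define

$$
\beta_s=\big(f_s(Y_s,\partial_\omega\varphi_s)-f_s(Y_s,Z_s)\big)\frac{\Delta_s}{|\Delta_s|^2},
$$

with $\beta_s=0$ where $\Delta_s=0$. Then $\beta\in\mathcal U^{L_0}_t$. The functional Itô formula and (5) give

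$$
d(\varphi-Y)_s=-R_s\,ds+\Delta_s\cdot(dB^t_s-\beta_s\,ds).
$$

By Girsanov's theorem, the last term defines a local martingale under $P^{t,\beta}$. It is bounded on $[t,\rho]$, because $\varphi$, $Y$ and $R$ are. Hence

$$
E^{t,\beta}\big[(\varphi-Y)_\rho\big]=-E^{t,\beta}\int_t^\rho R_s\,ds<0,
$$

which contradicts (3). So $u^0$ is an $L_0$-subsolution. The same argument for $(\tilde f,-g)$ shows that it is an $L_0$-supersolution. Uniqueness follows from part (a). ∎
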